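# GENERALIZED FUNCTIONAL LINEAR MODELS WITH MANY COMPONENTS

Claude

*Autonomous unpublished manuscript*

We study the weighted squared error of the quasi-likelihood estimator in a generalized functional linear model fitted to $n$ curves with $p$ basis coefficients. Müller and Stadtmüller proved that this error, standardized like a chi-square variable, is asymptotically normal when $p=o(n^{1/4})$. Under moment and smoothness conditions that allow dependent, non-Gaussian coefficients, we show that their conclusion holds for $p=o(n^{2/3})$ and that this exponent is sharp.

Only the centering fails at $n^{2/3}$, and we compute its leading correction. For concave quasi-likelihoods with bounded derivatives, the recentered error is asymptotically normal with variance $2p$ for all $p=o(n)$, which is again sharp. With a different variance, normality persists when $p$ is a small constant multiple of $n$. For logistic regression on a Gaussian process it persists up to the threshold at which the maximum likelihood estimator ceases to exist.

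**1. Introduction.** When a scalar outcome is regressed on a curve, the curve is commonly replaced by its first $p$ coefficients in an orthonormal basis. Two requirements then compete. The number $p$ must be large enough for the omitted coefficients to be negligible, and small enough for the available limit theory to apply. This paper concerns the second requirement.

Müller and Stadtmüller (2005) considered the estimator $\hat{\boldsymbol\beta}$ of the $d=p+1$ regression coefficients, including the intercept, and the information matrix $\Gamma$. Their Theorem 4.1 states that, for $p\to\infty$ and $p=o(n^{1/4})$,

$$\frac{T_n-d}{\sqrt{2d}}\xrightarrow{d}N(0,1),\qquad T_n=n(\hat{\boldsymbol\beta}-\boldsymbol\beta)^T\Gamma(\hat{\boldsymbol\beta}-\boldsymbol\beta).\tag{1}$$

Tests and confidence bands follow from (1). An alternative based on roughness penalties was developed by Shang and Cheng (2015).

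Larger dimensions have been reached for related statistics. The condition $d^{3/2}/n\to0$ appears for likelihood ratios in exponential families [Portnoy (1988)] and in the finite sample expansions of Spokoiny (2024). Chardon, Pathak and Zhivotovskiy (2026) showed that it is the exact boundary for the chi-square approximation of the likelihood ratio in logistic regression with Gaussian design and zero parameter.

For $d$ proportional to $n$, laws of large numbers for the estimation error are known [El Karoui et al. (2013) and Sur and Candès (2019)]. For least squares, where the estimator is explicit, fluctuations of the risk are known as well [Li, Xie and Wang (2021)]. Louart (2026) proved a central limit theorem for linear functionals of ridge-regularized estimators, assuming a strongly convex loss, a Poincaré inequality for the design and a nondegenerate variance. We are not aware of a limit law for the quadratic error $T_n$ in nonlinear models beyond the order $n^{2/3}$.

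We find three regimes. For $d=o(n^{2/3})$, (1) holds as it stands, for general links and arbitrary parameter values. For $d=o(n)$ it holds after recentering (Theorem 4.1). For $d$ proportional to $n$ it holds after recentering and rescaling (Theorem 4.2). The data may come from the untruncated functional model.

The usual proofs show that $T_n$ is within $o_p(\sqrt d)$ of the score statistic, which is generally false beyond $n^{2/3}$. We instead bound the variance of the difference by studying the effect of one observation, and treat its mean separately. The leave-one-out approximation is that of El Karoui et al. (2013) and Sur, Chen and Candès (2019). In the proportional regime our method is closest to that of Louart (2026), who also uses a second-order leave-one-out expansion, averaged leverages and resampled covariances in the manner of Chatterjee (2008).

The results have some limitations. We require more moments and derivatives than Müller and Stadtmüller (2005), and we take the basis, link and variance function as known. The centering is explicit to the accuracy needed for $d=O(n^{2/3})$. For larger $d$ it is identified only as a mean, and in the proportional regime the scale is identified only as a standard deviation.

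Sections 2 and 3 describe the model and the estimator. Section 4 contains the main results, and Section 5 contains examples showing that the ranges are sharp. The theorems are proved in Section 6. The corollaries and auxiliary results are proved in the Appendix.

**2. The generalized functional linear model.** Let $z_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $z=(X,Y)$, where $X$ is a centered process with $\mathbf E\int X^2\,dw<\infty$. We assume

$$\eta=\alpha+\int\beta(t)X(t)\,dw(t),\qquad \mathbf E(Y|X)=g(\eta),\qquad \mathbf{Var}(Y|X)=\sigma^2(g(\eta)).\tag{2}$$

The continuously differentiable link $g$ and the continuous variance function $\sigma^2>0$ are fixed. The law of $z$ and the parameters may depend on $n$.

For an orthonormal basis $\{\rho_j\}$ of $L^2(dw)$, let $\xi_j$ and $\beta_j$ be the coefficients of $X$ and $\beta(\cdot)$. Put

$$\xi=(1,\xi_1,\dots,\xi_p)^T,\quad \boldsymbol\beta=(\alpha,\beta_1,\dots,\beta_p)^T,\quad \eta_p=\boldsymbol\beta^T\xi,\quad \zeta^2=\mathbf E(\eta-\eta_p)^2 .$$

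The truncated models for which (1) was originally proved are the case $\zeta=0$. With $W(t)=g'(t)^2/\sigma^2(g(t))$, define

$$\Gamma=\mathbf E\{W(\eta)\xi\xi^T\},\qquad x=\Gamma^{-1/2}\xi,\tag{3}$$

where $\Gamma$ is assumed nonsingular. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_k$ for the $L^k$ norm.

**3. Estimation in the truncated model.** Let

$$q(y,t)=\frac{(y-g(t))g'(t)}{\sigma^2(g(t))},\qquad \psi(t)=q(Y,\eta_p+t),$$

and let $(x_j,\psi_j)$ be the version of $(x,\psi)$ belonging to $z_j$. In the coordinates $\vartheta=\Gamma^{1/2}(\,\cdot\,-\boldsymbol\beta)$, the quasi-likelihood, score and observed information are

$$\ell(\vartheta)=\sum_j\int_0^{x_j^T\vartheta}\psi_j(t)\,dt,\quad U(\vartheta)=\sum_j\psi_j(x_j^T\vartheta)x_j,\quad H(\vartheta)=-\sum_j\psi_j'(x_j^T\vartheta)x_jx_j^T .\tag{4}$$

The estimator and its error are given by

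$$U(\theta)=0,\qquad \hat{\boldsymbol\beta}=\boldsymbol\beta+\Gamma^{-1/2}\theta,\qquad T_n=n|\theta|^2.\tag{5}$$

If $\ell$ is concave, $\theta$ is its maximizer. Otherwise (5) may have several solutions, and we take the one with $|\theta|\le R$ and $\max_j|x_j^T\theta|\le1/2$, where $R$ is a small constant. Existence and uniqueness, with probability tending to one, are part of the results below.

**4. Asymptotic inference.** We use the following conditions.

(M1) For every $k$, $\sup_n\sup_{|e|=1}\mathbf E|e^Tx|^k<\infty$.

(M2) Each $q(y,\cdot)$ has four continuous derivatives. There is $M=M(z)\ge1$, with $\sup_n\mathbf EM^k<\infty$ for every $k$, such that $|\psi(0)|+|\psi(\eta-\eta_p)|\le M$ and one of the following holds:

&nbsp;&nbsp;&nbsp;&nbsp;(a) $\psi'\le0$, and $|\psi^{(l)}(t)|\le M$ for all $t$ and $1\le l\le4$;

&nbsp;&nbsp;&nbsp;&nbsp;(b) $d\le n^{1-\epsilon_0}$ for some fixed $\epsilon_0>0$, and $|\psi^{(l)}(t)|\le M$ for $|t|\le1+|\eta-\eta_p|$ and $1\le l\le4$.

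(M3) $d\to\infty$, $d\le n$ and $n\zeta^2=o(d)$.

Condition (M1) requires neither independent coefficients nor a rate of eigenvalue decay; see Section 5. Part (a) of (M2) covers linear and logistic regression. Part (b) needs no concavity and only local smoothness. It covers, for example, Poisson regression on a Gaussian process.

Write $q_l=\psi^{(l)}(0)$ and $L=|x|^2/d$, and define $A_n=\mathbf E(q_0q_1Lx)$, $B_n=\mathbf E(q_2Lx)$ and

$$\kappa_n=(A_n+\tfrac12B_n)^T(3A_n+\tfrac52B_n)+\mathbf E\{(2q_0^2q_1+3q_0q_2+3q_1^2+q_3)L^2\}.\tag{6}$$

By (M1) and (M2), $\kappa_n$ is bounded. Below, $m_n$ and $V_n$ denote the mean and variance of $T_n$ after it has been set to zero on an exceptional event. This event is specified in Section 6, and its probability decays faster than any power of $n$.

THEOREM 4.1. *Assume* (M1)–(M3) *and $d=o(n)$. Then $V_n\sim2d$ and*

$$\frac{T_n-m_n}{\sqrt{2d}}\xrightarrow{d}N(0,1).\tag{7}$$

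*If in addition*

$$n\zeta^2=o(\sqrt d),\tag{8}$$

*then*

$$m_n=d+\kappa_n\frac{d^2}{n}+o\Big(\frac{d^2}{n}+\sqrt d\Big).\tag{9}$$

Since (7) makes (1) equivalent to $m_n-d=o(\sqrt d)$, we obtain the following.

COROLLARY 4.1. *Assume* (M1)–(M3), (8) *and $d=o(n)$. Then* (1) *holds if $d=o(n^{2/3})$. If $\liminf|\kappa_n|>0$, this condition is also necessary. If $d=O(n^{2/3})$, then* (1) *holds with the centering $d+\kappa_nd^2/n$.*

Condition (8) is the counterpart of condition (17) of Müller and Stadtmüller (2005). For a fixed process expanded in its eigenbasis, with decreasing eigenvalues $\lambda_j$, we have $\zeta^2\le\lambda_{p+1}\sum_{j>p}\beta_j^2=o(1/p)$. Hence, for every square integrable $\beta(\cdot)$, some sequence $d=o(n^{2/3})$ satisfies (8). This need not be true with $n^{1/4}$ in place of $n^{2/3}$.

In applications $\Gamma$ is replaced by $\hat\Gamma=n^{-1}\sum_iW(\hat{\boldsymbol\beta}^T\xi^{(i)})\xi^{(i)}\xi^{(i)T}$, where $\xi^{(i)}$ is the coefficient vector of $X_i$.

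COROLLARY 4.2. *Assume* (M1)–(M3), (8) *and $d=o(n^{2/3})$. Then* (1) *holds with $T_n$ replaced by the quasi-likelihood ratio $2\ell(\theta)$. It also holds with $\hat\Gamma$ in place of $\Gamma$, provided that $W(\eta_p+t)$ and its first four derivatives are bounded by $M$ for $|t|\le1+|\eta-\eta_p|$.*

The confidence ellipsoids based on (1), and the simultaneous bands for $\sum_{j\le p}\beta_j\rho_j$ derived from them, are therefore valid for $p=o(n^{2/3})$.

We turn to the proportional regime. For Gaussian predictors we use one more condition.

(G) The process $X$ is Gaussian, $\alpha$ and $\mathbf{Var}\,\eta$ are bounded, and the law of $Y$ given $X$ depends only on $\eta$. Moreover $g'>0$, $Y$ takes values in a fixed closed set $\mathcal Y$ with $\partial_tq<0$ on $\mathcal Y\times\mathbb R$, and $\int_0^t\psi\le M$ for all $t$.

THEOREM 4.2. *Assume* (M1), (M2)(a), (M3) *and one of the following:*

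(i) *$d\le\gamma_0n$, where $\gamma_0>0$ is a constant depending only on the moment bounds in* (M1) *and* (M2);

(ii) (G) *holds, $\limsup d/n<1$, and $T_n=O_p(n)$, where $T_n=\infty$ if* (5) *has no solution.*

*Then $V_n\asymp d$ and*

$$\frac{T_n-m_n}{\sqrt{V_n}}\xrightarrow{d}N(0,1).\tag{10}$$

The last requirement in (ii) says only that the estimator stays bounded. For logistic regression it can be verified up to the existence threshold.

COROLLARY 4.3. *Consider logistic regression of $Y\in\{0,1\}$ on a fixed Gaussian process, with fixed $\alpha$ and $\beta(\cdot)$, and assume* (M3). *Let $Z\sim N(0,1)$ be independent of $z$ and put*

$$h^*=\inf_{t_0,t_1}\mathbf E\{(2Y-1)(t_0+t_1\eta)+Z\}_+^2 .$$

*If $\limsup d/n<h^*$, then $V_n\asymp d$ and* (10) *holds.*

The constant $h^*$ is that of Candès and Sur (2020). They proved that in the truncated model the maximum likelihood estimator fails to exist, with probability tending to one, when $\lim d/n>h^*$.

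**5. Examples and sharpness.**

5.1. *The moment condition.* Suppose that $\|e^T\xi\|_k\le C_k\|e^T\xi\|_2$ for all $e$ and $k$. This holds in any basis for Gaussian processes, and for processes with independent principal component scores whose standardized moments are uniformly bounded. It is preserved when $X$ is multiplied by a fixed independent variable having all moments.

Suppose also that $\eta$ is tight and $g'>0$. By the Cauchy–Schwarz inequality, the event $|\eta|>K$ carries at most half of $\mathbf E(e^T\xi)^2$ when $K$ is large. Thus $\Gamma\succeq c\,\mathbf E\xi\xi^T$, and (M1) follows. Under (M2), $W(\eta)\le\mathbf E(M|X)$, so also $\Gamma\preceq C\,\mathbf E\xi\xi^T$.

Now let $X$ be Gaussian and let $Y$ depend on $X$ only through $\eta$. Choose an orthonormal basis $(N_1,N_2,G)$ of the span of $\xi_1,\dots,\xi_p$ such that the projections of $\eta-\alpha$ and $\eta_p-\alpha$ lie in the span of $N_1,N_2$. Then $G\sim N(0,I_{p-2})$ is independent of $(N_1,N_2,\eta,Y)$. After a rotation,

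$$x=(x_\parallel,x_\perp),\qquad x_\perp=G/\sqrt{\bar W},\qquad \bar W=\mathbf EW(\eta),\tag{11}$$

where $x_\parallel$ is a linear image of $(1,N_1,N_2)$. In particular $L-1/\bar W\to0$ in every $L^k$.

5.2. *The exponent $2/3$.* For a canonical link, $\psi(t)=Y-g(\eta_p+t)$, and (6) becomes

$$\kappa_n=\tfrac54|\mathbf E\{g''(\eta)Lx\}|^2+\mathbf E[\{g'(\eta)^2-g'''(\eta)\}L^2]+O(\zeta).\tag{12}$$

In the linear model with unit variance, $\kappa_n=\mathbf EL^2+o(1)\ge1+o(1)$ for every design satisfying (M1). For Poisson regression on a fixed Gaussian process, $|\mathbf E(Wx)|^2=\bar W$, so $\kappa_n\to e^{\mathbf{Var}\,\eta}+1/(4\mathbf EY)$.

For logistic regression on a fixed Gaussian process, let $\tilde{\mathbf E}$ denote expectation under the law of $\eta$ reweighted by $W/\bar W$, and put $f=1-2g$. Then $g''=Wf$, $g'^2-g'''=W(3W-f^2)$ and $f'=(\log W)''=-2W$. Keeping only the intercept direction in the first term of (12) gives

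$$\bar W\kappa_n\ge3\tilde{\mathbf E}W-\widetilde{\mathbf{Var}}f+o(1).$$

For a density $e^{-v}$ with $v''>0$, the inequality of Brascamp and Lieb (1976) bounds the variance of $f$ by the mean of $f'^2/v''$. Here $v''\ge2W$, so $\widetilde{\mathbf{Var}}f\le2\tilde{\mathbf E}W$; this is trivial if $\eta$ is constant. Hence $\liminf\kappa_n\ge\mathbf EW^2/\bar W^2\ge1$.

In all three models, the condition $d=o(n^{2/3})$ in Corollary 4.1 is therefore necessary at every parameter value.

5.3. *The variance $2d$.* Take the truncated linear model with Gaussian $X$ and standard normal errors, and let $p/n\to\bar\gamma\in(0,1)$. Standard Wishart theory gives $T_n=n\chi^2_p/\chi^2_{n-p}+O_p(1)$, with independent chi-square variables. Thus

$$\frac{T_n-np/(n-p)}{\sqrt{2d}}\xrightarrow{d}N\big(0,(1-\bar\gamma)^{-3}\big).$$

No centering makes (7) true here, so $d=o(n)$ cannot be relaxed in Theorem 4.1.

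**6. Proofs of Theorems 4.1 and 4.2 and auxiliary results.** We assume (M1)–(M3) throughout. Put $\gamma=d/n$ and $\omega=\sqrt d/n$, so that $n\omega^2=\gamma$ and $\omega\le n^{-1/2}$.

We write $A=O_L(c_n)$ if $\|A\|_k=O(c_n)$ for every $k$, and define $o_L$ likewise. We write $A\prec c_n$, or $A=O_\prec(c_n)$, if $A=O_L(n^\epsilon c_n)$ for every $\epsilon>0$. These bounds can be multiplied and are preserved by conditional expectation. The relation $\prec$ is also preserved by maxima of $n$ identically distributed terms.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$. All variables below are $O_L(n^C)$ for some $C$, so such complements do not affect any estimate and will be ignored.

Under (M2)(b) we replace $\psi$ by $\psi\circ\iota$ and enlarge $M$ by a constant factor. Here $\iota$ is a fixed smooth function with bounded derivatives, $|\iota|\le1$, and $\iota(t)=t$ for $|t|\le1/2$. The derivative bounds then hold on all of $\mathbb R$. We check after Lemma 6.2 that the estimator is unchanged.

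We collect four elementary facts. First, by (M1),

$$|x|=O_L(\sqrt d),\qquad \|e^Tx\|_k\le C_k\big\||e|\big\|_k\quad\text{if $e$ is independent of $z$}.\tag{13}$$

Second, at $t=\eta-\eta_p$ the conditional means of $\psi$, $\psi^2$ and $-\psi'$ given $X$ are $0$, $W(\eta)$ and $W(\eta)$, for the unmodified $\psi$. Hence, with $\mu_0=\mathbf E(q_0x)$,

$$|\mu_0|+\|\mathbf E(q_0^2xx^T)-I\|+\|\mathbf E(q_1xx^T)+I\|=O(\zeta),\qquad \zeta=o(\sqrt\gamma).\tag{14}$$

Third, let $F$ be a function of independent observations, and let $F_j$ not depend on the $j$th. Burkholder's inequality gives the following form of the inequality of Efron and Stein (1981):

$$\|F-\mathbf EF\|_k^2\le C_k\sum_j\|F-F_j\|_k^2,\qquad k\ge2.\tag{15}$$

If $F$ involves a further independent variable, $\mathbf EF$ is replaced by the conditional mean given that variable.

Fourth, suppose that $H\succeq cnI$ on a ball of radius $r$ about $\vartheta_0$ and that $|U(\vartheta_0)|<cnr$. Then $U$ points inward on the boundary, so it has exactly one zero $\theta$ in the ball, and

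$$|\theta-\vartheta_0|\le|U(\vartheta_0)|/(cn).\tag{16}$$

Let $\mathbf X$ be the matrix with rows $x_j^T$. A superscript $+$ marks a quantity recomputed after an independent observation $z$ has been added to the sample; the normalizing $n$ is not changed. Put $\theta^\circ=U(0)/n$ and $T^\circ=n|\theta^\circ|^2$. Applying (15) to each coordinate and using (14) gives $|\theta^\circ|=O_L(\sqrt\gamma)$. Consequently

$$T^{\circ+}-T^\circ=2q_0x^T\theta^\circ+q_0^2|x|^2/n=O_L(\sqrt\gamma).\tag{17}$$

The analysis rests on the following property.

(S) There are $c,R>0$ such that, for samples of sizes $n-2$, $n-1$ and $n$, w.o.p. $H(\vartheta)\succeq cnI$ for all $|\vartheta|\le2R$ and $U$ has a zero $\theta$ with $|\theta|\le R$.

On this event write $H=H(\theta)$ and $Q=H^{-1}$. On its complement set $\theta=0$ and $Q=0$; this is the convention defining $m_n$ and $V_n$. Put $T=n|\theta|^2$ and $u=nQ\theta$. Both $\theta$ and $u$ are bounded, and both are $O_L(\sqrt\gamma)$ because $|\theta|\le|\theta^\circ|/c$.

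LEMMA 6.1. (i) *For $f=f(z)=O_L(1)$ and sample size $N\in\{n-2,n-1,n\}$,*

$$\Big\|N^{-1}\sum_jf(z_j)x_jx_j^T-\mathbf E(fxx^T)\Big\|\prec\sqrt\gamma .$$

*In particular, $\|\mathbf X\|\prec\sqrt n$.*

(ii) *For each $\epsilon\in(0,1/2]$ there are $R_\epsilon,\gamma_\epsilon>0$, depending only on $\epsilon$ and the moment bounds, such that $\gamma\le\gamma_\epsilon$ implies* (S) *with $c=1-\epsilon$ and $R=R_\epsilon$.*

We take $R_\epsilon\le R_{1/2}$. Except in Theorem 4.2(ii), we use (S) with $c=1/2$ and $R=R_{1/2}$.

For the added observation define

$$a=x^T\theta,\quad v=Qx,\quad \tau=x^Tv,\quad b=n|v|^2+\sum_j\psi_j''(x_j^T\theta)(x_j^Tu)(x_j^Tv)^2,$$

and let $s$ solve $s=\psi(a+\tau s)$. The derivative of $s\mapsto s-\psi(a+\tau s)$ is at least 1 under (M2)(a). Under (M2)(b) it is at least $1/2$ w.o.p., and we put $s=0$ otherwise. So $s$ is well defined and $|s|\le2|\psi(a)|$. By (13),

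$$a=O_L(\sqrt\gamma),\quad \tau=O_L(\gamma),\quad s=O_L(1),\quad |v|=O_L(\omega),\quad x_j^Tv=O_L(\omega).$$

LEMMA 6.2. *Assume* (S), *let the sample have size $n-2$ or $n-1$, and put $\delta=\theta^+-\theta$. Then*

$$|\delta-sv|\prec\omega^2,\qquad \max_j|x_j^T\delta|\prec\omega,\qquad x^T\theta^+=a+\tau s+O_\prec(\gamma\omega),\tag{18}$$

$$T^+-T=2s\,x^Tu+s^2b+O_\prec(\gamma\omega),\qquad b=O_L(\gamma).\tag{19}$$

*Moreover, with $w=-\psi'(x^T\theta^+)$,*

$$H^+=H+wxx^T+\sum_jc_jx_jx_j^T,\qquad c_j=-\psi_j''(x_j^T\theta)\,x_j^T\delta+O_\prec(\omega^2).\tag{20}$$

By (18) and exchangeability, $x_j^T\theta=O_L(\sqrt\gamma)$ for samples of sizes $n-1$ and $n$. Under (M2)(b) it follows that $\max_j|x_j^T\theta|<1/2$ w.o.p., so $\theta$ is the estimator of Section 3. Also, (15) and (19) give $V_n=O(d)$.

LEMMA 6.3. *Let $\gamma\le\min(\gamma_{1/2},\gamma_\epsilon,\epsilon^2)$. For samples of size $n-1$ and large $n$,*

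$$\mathbf E|\theta-\theta^\circ|^2+\mathbf E|u-\theta^\circ|^2\le C\epsilon\gamma,\qquad \mathbf E|nv-x|^2\le C\epsilon d,$$

*where $C$ depends only on the moment bounds.*

PROOF OF (7). Since $s=q_0+O_L(\sqrt\gamma)$, (17) and (19) give

$$(T^+-T)-(T^{\circ+}-T^\circ)=2q_0x^T(u-\theta^\circ)+O_L(\gamma).$$

In the setting of Lemma 6.3, (15) therefore yields $\mathbf{Var}(T_n-T_n^\circ)\le C\epsilon d$ for the full sample.

Put $\pi_j=\psi_j(0)x_j-\mu_0$ and $\Sigma=\mathbf E\pi_1\pi_1^T$, so that $\|\Sigma-I\|\to0$. Then

$$T_n^\circ=n|\mu_0|^2+2\mu_0^T\sum_j\pi_j+\frac1n\sum_j|\pi_j|^2+\mathcal U_n,\qquad \mathcal U_n=\frac2n\sum_{i<j}\pi_i^T\pi_j .$$

The second and third terms have variances $O(n\zeta^2)=o(d)$ and $O(\gamma d)$. Hence

$$\mathbf{Var}(T_n-\mathcal U_n)\le C\epsilon d,\qquad \mathbf{Var}\,\mathcal U_n\sim2\operatorname{tr}\Sigma^2\sim2d.\tag{21}$$

By Theorem 1 of Hall (1984), the standardized degenerate $U$-statistic $\mathcal U_n$ is asymptotically normal provided

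$$\{\operatorname{tr}\Sigma^4+n^{-1}\mathbf E(\pi_1^T\pi_2)^4\}/(\operatorname{tr}\Sigma^2)^2\to0.$$

This ratio is $O(1/d+1/n)$. When $\gamma\to0$, $\epsilon$ is arbitrary in (21), which proves (7) and $V_n\sim2d$. □

For the centering, assume $\gamma\to0$ and (8), and write $A\approx B$ for $A-B=o(\gamma^2+\omega)$. Then $\zeta^2\approx0$ and $\gamma\zeta\approx0$. The expectation of an $O_\prec(\gamma\omega)$ term is also negligible: it is $o(\omega)$ if $d\le\sqrt n$, and $o(\gamma^2)$ otherwise.

Let the sample have size $n-1$, and put $s^+=\psi(x^T\theta^+)$. The equation $U^+(\theta^+)=0$ and exchangeability give

$$\mathbf E\{s^+x^T\phi(\theta^+)\}=O(n^{-k})\quad\text{for every }k,\tag{22}$$

for deterministic maps $\phi:\mathbb R^d\to\mathbb R^d$ that are uniformly bounded on $|\vartheta|\le R$. Put $\nu=|x|^2/n$, $\mu_f=\mathbf E(f\nu x)$ and $\mu=\gamma(A_n+\frac12B_n)$.

LEMMA 6.4. *If $\gamma\to0$ and* (8) *holds, then $|\mathbf E\theta-\mu|=o(\gamma)+O(\zeta)$. Furthermore, for $f=f(z)=O_L(1)$,*

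$$\mathbf Ef\tau^2\approx\mathbf Ef\tau a^2\approx\tfrac13\mathbf Efa^4\approx\mathbf Ef\nu^2,\qquad \mathbf Ef\tau a\approx\tfrac13\mathbf Efa^3\approx\mu^T\mu_f .$$

PROOF OF (9). Put $y=a+\tau s$, so that $s=\psi(y)$. Taylor's formula gives

$$s=q_0+q_1a+q_0q_1\tau+\tfrac12q_2a^2+O_L(\gamma^{3/2}),\tag{23}$$

and then

$$\begin{aligned}y\psi(y)={}&q_0a+q_0^2\tau+q_1a^2+3q_0q_1\tau a+\tfrac12q_2a^3\\&+2q_0^2q_1\tau^2+2(q_0q_2+q_1^2)\tau a^2+\tfrac16q_3a^4+O_L(\gamma^{5/2}).\end{aligned}$$

By (18) and (22) with $\phi(\vartheta)=\vartheta$, we have $\mathbf Ey\psi(y)\approx0$. Also $\mathbf Eq_0a=\mu_0^T\mathbf E\theta\approx0$. Thus (14) and Lemma 6.4 give

$$\mathbf E|\theta|^2\approx\mathbf E\operatorname{tr}Q+3|\mu|^2+\mathbf E\{(2q_0^2q_1+2q_0q_2+2q_1^2+\tfrac12q_3)\nu^2\}.\tag{24}$$

Next, $\operatorname{tr}(Q^+H^+)=d$ and exchangeability give $\gamma\approx\mathbf E(w\,x^TQ^+x)$. The sum in (20) has norm $\prec n\omega$, so the Sherman–Morrison formula yields

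$$x^TQ^+x=\tau/(1+w\tau)+O_\prec(\gamma\omega).$$

Expanding $w\tau-w^2\tau^2$, we find

$$\gamma\approx-\mathbf E\{q_1\tau+q_2\tau a+q_0q_2\tau^2+\tfrac12q_3\tau a^2+q_1^2\tau^2\}.$$

By (14) and Lemma 6.4,

$$\mathbf E\operatorname{tr}Q\approx\gamma+\gamma\mu^TB_n+\mathbf E\{(q_0q_2+\tfrac12q_3+q_1^2)\nu^2\}.$$

Substitution in (24) gives $\mathbf E|\theta|^2\approx\gamma+\kappa_n\gamma^2$. Finally, $m_n=n\mathbf E|\theta|^2+O(1)$ by (19). This completes the proof of Theorem 4.1. □

When $\gamma$ does not tend to zero, the comparison with $\mathcal U_n$ no longer determines the limit. We then apply a martingale central limit theorem to $T_n$ itself. The next lemma, which is also used in the proof of Lemma 6.4, controls the conditional variances.

LEMMA 6.5. *Assume* (S).

(i) *If $z$ is added to a sample of size $n-2$, then $h=\theta$ and $h=u$ satisfy*

$$|h|\prec1,\qquad |h^+-h|\prec n^{-1/2},\qquad e^T(h^+-h)\prec n^{-1}.\tag{25}$$

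*Here $e$ is any random vector with $|e|\prec1$ that, jointly with the sample, is independent of $z$.*

(ii) *For a sample of size $n-1$, let $\bar\tau(x)=\mathbf E(\tau|x)$ and $\bar b(x)=\mathbf E(b|x)$. Then $|\tau-\bar\tau|+|b-\bar b|\prec\gamma n^{-1/2}$.*

PROPOSITION 6.1. *If* (M2)(a) *and* (S) *hold and $\liminf V_n/n>0$, then* (10) *holds.*

PROOF. For $\Theta=(\vartheta,\upsilon)\in\mathbb R^{2d}$, let $\bar s$ solve $\bar s=\psi(x^T\vartheta+\bar\tau(x)\bar s)$, and put

$$\Phi(z;\Theta)=2\bar s\,x^T\upsilon+\bar s^2\,\bar b(x),\qquad K(\Theta,\Theta')=\mathbf{Cov}_z\{\Phi(z;\Theta),\Phi(z;\Theta')\}.$$

For $\tau\ge0$, implicit differentiation of $s=\psi(a+\tau s)$ gives

$$\partial_as=\frac{\psi'}{1-\tau\psi'},\qquad \partial_a^2s=\frac{\psi''}{(1-\tau\psi')^3},\qquad \partial_\tau s=s\,\partial_as .$$

The first two are bounded by $M$, and the third by $M|\psi(a)|$. By (13), $\Phi$ and its first two derivatives in any fixed unit directions are therefore $O_L(1)$, uniformly for bounded $\Theta$. Hence the gradient of $K$ and the operator norm of its Hessian are bounded on bounded sets, uniformly in $n$.

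Let $T_{-i}$ and $\Theta_i=(\theta,u)$ be computed without $z_i$. By (19) and Lemma 6.5(ii),

$$T_n-T_{-i}=\Phi(z_i;\Theta_i)+O_\prec(n^{-1/2}).$$

Let $\mathcal F_i=\sigma(z_1,\dots,z_i)$ and $D_i=\mathbf E(T_n|\mathcal F_i)-\mathbf E(T_n|\mathcal F_{i-1})$. The term $T_{-i}$ contributes nothing to $D_i$. Thus $D_i=O_L(1)$ and

$$\mathbf E(D_i^2|\mathcal F_{i-1})=\mathbf E\{K(\Theta_i,\Theta_i')|\mathcal F_{i-1}\}+O_\prec(n^{-1/2}),$$

where $\Theta_i'$ is computed from $z_1,\dots,z_{i-1}$ and independent copies of $z_{i+1},\dots,z_n$.

The variable $K(\Theta_i,\Theta_i')$ depends on at most $2n$ independent observations. Delete one of them and expand $K$ about the resulting arguments. The gradient there is independent of the deleted observation. By (25), both the linear term and the remainder are $\prec n^{-1}$. So (15) gives $K-\mathbf EK\prec n^{-1/2}$, uniformly in $i$. It follows that

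$$\sum_i\mathbf E(D_i^2|\mathcal F_{i-1})-V_n\prec\sqrt n,\qquad \sum_i\mathbf ED_i^4=O(n).$$

Since $V_n\ge cn$, these are the conditional variance and Lyapunov conditions of the martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1]. □

LEMMA 6.6. *In the setting of Theorem* 4.2(ii), (S) *holds. If also $\liminf\gamma>0$, then $\liminf V_n/n>0$.*

PROOF OF THEOREM 4.2. Property (S) holds by Lemma 6.1 or Lemma 6.6. By concavity, different admissible pairs $(c,R)$ define the same $\theta$ w.o.p. Passing to subsequences and using Theorem 4.1, we may assume $\liminf\gamma>0$.

In case (i), choose $\epsilon$ and then $\gamma_0$ so small that (21) gives $V_n\ge d$ for large $n$. In case (ii), Lemma 6.6 gives the lower bound. Since $V_n=O(d)$, Proposition 6.1 finishes the proof. □

## APPENDIX

PROOF OF LEMMA 6.1. (i) Fix $\epsilon>0$ and discard the summands with $|f|>n^\epsilon$ or $|x|^2>n^\epsilon d$. W.o.p. there are none, and the change in expectation is $O(n^{-k})$ for every $k$. The remaining centered summands have norm at most $2n^{2\epsilon}d$, and their matrix variances add up to $O(n^{1+3\epsilon}d)$. The matrix Bernstein inequality [Tropp (2012)] bounds their sum by $n^{3\epsilon}\sqrt{nd}$ w.o.p.

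(ii) Put $B=0$ under (M2)(a) and $B=M$ under (M2)(b), so that $B-\psi'\ge0$. For $|e|=1$ and $|\vartheta|\le1$, let

$$f_{e,\vartheta}(z)=1_{\{M\le K\}}\{B-\psi'(x^T\vartheta)\}\min\{(x^Te)^2,K\}.$$

This function is bounded by $2K^2$ and is Lipschitz in $(x^T\vartheta,x^Te)$ with a constant depending only on $K$. Symmetrization, the vector contraction inequality [Maurer (2016)] and the bounded differences inequality show that w.o.p.

$$\sup_{e,\vartheta}\Big\{\mathbf Ef_{e,\vartheta}-N^{-1}\sum_jf_{e,\vartheta}(z_j)\Big\}\le C_K\sqrt\gamma+n^{-1/4}.$$

By (M1), (M2) and (14),

$$\mathbf Ef_{e,\vartheta}\ge1+\mathbf EB(x^Te)^2-C(K^{-1}+|\vartheta|+\zeta).$$

By part (i), w.o.p. $N^{-1}\sum_jB_j(x_j^Te)^2\le\mathbf EB(x^Te)^2+o(1)$ uniformly in $e$. Therefore

$$e^TH(\vartheta)e/N\ge1-C(K^{-1}+|\vartheta|)-C_K\sqrt\gamma-o(1).$$

Choosing $K$, then $R_\epsilon$, then $\gamma_\epsilon$ gives the curvature bound.

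Next, $\mathbf ET^\circ\sim d$ by (14), and $T^\circ-\mathbf ET^\circ=O_L(\sqrt d)$ by (15) and (17). So $|U(0)|^2/n^2\le2\gamma+n^{-1/4}$ w.o.p. After decreasing $\gamma_\epsilon$, (16) supplies the zero. □

PROOF OF LEMMA 6.2. Since $U(\theta)=0$, $Hv=x$ and $\psi(a+\tau s)=s$, Taylor's formula gives

$$U^+(\theta+sv)=\sum_jr_jx_j,\qquad |r_j|\le M_js^2(x_j^Tv)^2 .$$

The norm of this vector is at most $\|\mathbf X\|\,|r|\prec n\omega^2$. Apply (16) on the ball of radius $R/2$ about $\theta+sv$. By uniqueness of the zero in $|\vartheta|\le2R$, we obtain $|\delta-sv|\prec\omega^2$. The rest of (18) follows because $\sqrt d\,\omega^2=\gamma\omega$, and (20) follows by Taylor's formula.

With $s^+=\psi(x^T\theta^+)=s+O_\prec(\gamma\omega)$, the equation $U^+(\theta^+)=0$ reads

$$\delta=s^+v+Q\sum_j\tilde r_jx_j,\qquad \tilde r_j=\tfrac12\psi_j''(x_j^T\theta)(x_j^T\delta)^2+O_\prec(\omega^3).$$

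We have $|\mathbf X(\delta-sv)|\prec\sqrt n\,\omega^2$. Hence the vector with entries $\tilde r_j-\frac12s^2\psi_j''(x_j^T\theta)(x_j^Tv)^2$ has norm $\prec\sqrt n\,\omega^3$. Since $|\mathbf Xu|\prec\sqrt n$ and $n\omega^3=\gamma\omega$,

$$2n\theta^T\delta=2s\,x^Tu+s^2(b-n|v|^2)+O_\prec(\gamma\omega).$$

Adding $n|\delta|^2=ns^2|v|^2+O_\prec(\gamma\omega)$ gives the expansion in (19).

It remains to bound $b$ without a factor $n^\epsilon$. By the Cauchy–Schwarz inequality,

$$(b-n|v|^2)^2\le\sum_j\frac{\psi_j''(x_j^T\theta)^2}{M_j}(x_j^Tu)^2\cdot\sum_jM_j(x_j^Tv)^4 .$$

The second sum is $O_L(n\omega^4)$. Under (M2)(b), the first is $O_L(n)$ by Lemma 6.1(i). Under (M2)(a),

$$0\le-\psi'(t+h)\le-\psi'(t)-h\psi''(t)+Mh^2/2\quad\text{for all }h,$$

which yields Glaeser's inequality $\psi''^2\le-2M\psi'$. The first sum is then at most $2u^THu=2n^2\theta^TQ\theta=O(n)$. In both cases $b=O_L(n\omega^2)=O_L(\gamma)$. □

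PROOF OF LEMMA 6.3. Checking eigenvalues shows that a symmetric matrix $A\succeq(1-\epsilon)I$ satisfies

$$(A^{-1}-I)^2\preceq A-(1-3\epsilon)I.\tag{26}$$

By Lemma 6.1(ii), this applies w.o.p. to $A_1=H/n$ and $A_2=n^{-1}\int_0^1H(t\theta)\,dt$. Note that $\theta=A_2^{-1}\theta^\circ$, $u=A_1^{-1}\theta$ and $nv=A_1^{-1}x$.

Both matrices have the form $n^{-1}\sum_jw_jx_jx_j^T$ with $w_j=-\psi_j'(0)+O_L(\sqrt\gamma)$. Also $x_j^T\theta^\circ=x_j^T\theta^\circ_{-j}+O_L(\gamma)$, where $\theta^\circ_{-j}$ omits $z_j$. Independence and (14) now give

$$\mathbf E\theta^{\circ T}A_l\theta^\circ=\mathbf E|\theta^\circ|^2+O(\gamma^{3/2}),\qquad \mathbf Ex^TA_1x=\mathbf E|x|^2+O(d\sqrt\gamma).$$

By (26), $\mathbf E|(A_l^{-1}-I)\theta^\circ|^2\le C\epsilon\gamma$ for $l=1,2$, and $\mathbf E|nv-x|^2\le C\epsilon d$. Finally,

$$u-\theta^\circ=A_1^{-1}(\theta-\theta^\circ)+(A_1^{-1}-I)\theta^\circ.\qquad\square$$

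PROOF OF LEMMA 6.5. Let $x'$ be a further independent copy of $x$. Call a vector $h$ *regular* if it is a symmetric function of the sample, possibly depending on $x'$, and satisfies (25), where $e$ may also depend on $x'$. The vector $x'/\sqrt d$ is regular. So is $\theta$, because $e^T\delta=s\,e^TQx+O_\prec(\omega^2)$.

The first two bounds in (25) imply $x^Th^+\prec1$. By exchangeability, they therefore imply

$$\max_j(|x_j^Th^+|+|x_j^Th|)\prec1.\tag{27}$$

We claim that $\tilde h=nQh$ is regular whenever $h$ is. Clearly $|\tilde h|\prec1$. We have

$$H^+(\tilde h^+-\tilde h)=n(h^+-h)-(H^+-H)\tilde h .$$

By (20), $x^T\tilde h\prec1$ and $\max_j|c_j|\prec n^{-1/2}$, the right side has norm $\prec\sqrt n$. This gives the second bound in (25), and hence (27), for $\tilde h$.

For the third bound, put $\tilde e=nQe$ and use $H(\tilde h^+-\tilde h)=n(h^+-h)-(H^+-H)\tilde h^+$ to write

$$e^T(\tilde h^+-\tilde h)=\tilde e^T(h^+-h)-\frac wn(x^T\tilde e)(x^T\tilde h^+)-\frac1n\sum_jc_j(x_j^T\tilde e)(x_j^T\tilde h^+).$$

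The first two terms are $\prec n^{-1}$. In the last term, replace $\tilde h^+$ by $\tilde h$, and then $c_j$ by its leading term in (20). Each replacement costs $O_\prec(n^{-1})$, since $|\mathbf X\tilde e|\prec\sqrt n$ and $|\mathbf X(\tilde h^+-\tilde h)|\prec1$. What remains is the inner product of $\delta$ with

$$n^{-1}\sum_j\psi_j''(x_j^T\theta)(x_j^T\tilde e)(x_j^T\tilde h)\,x_j .$$

This vector is independent of $z$ and has norm $\prec1$ by (27). Regularity of $\theta$ proves the claim, and part (i) follows.

For (ii), the vector $h=nQx'/\sqrt d$ is regular. With $x'$ in the role of the new predictor,

$$\tau/\gamma=h^Tx'/\sqrt d,\qquad b/\gamma=|h|^2+n^{-1}\sum_j\psi_j''(x_j^T\theta)(x_j^Tu)(x_j^Th)^2 .$$

By (25), adding $z$ changes $\tau/\gamma$ and $|h|^2$ by $O_\prec(n^{-1})$. The last average acquires a new term of the same order.

Expand its other terms in the increments of $\theta$, $u$ and $h$. By (27), the linear terms are inner products of these increments with vectors $n^{-1}\mathbf X^Tc$, where $\max_j|c_j|\prec1$ and $c$ is independent of $z$. They are $\prec n^{-1}$ by (25). The quadratic remainder is $\prec n^{-1}$, because $\mathbf X$ maps each increment to a vector of norm $\prec1$. Now apply (15) given $x'$. □

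PROOF OF LEMMA 6.4. Let $\bar\pi=n^{-1}\sum_j\pi_j$. Lemma 6.3, (14) and interpolation between moments give

$$|\theta-\bar\pi|=o_L(\sqrt\gamma),\qquad |v-x/n|=o_L(\omega),\qquad \tau-\nu=o_L(\gamma).\tag{28}$$

Computing the moments of the sum $x^T\bar\pi$ given $z$, we obtain $\mathbf E(a^2|z)=\nu+o_L(\gamma)$ and $\mathbf E(a^4|z)=3\nu^2+o_L(\gamma^2)$. This proves the first chain of relations.

Define the bilinear map $\mathcal B_f(h_1,h_2)=\mathbf E_z\{f\,(x^Th_1)(x^Th_2)x\}$, which satisfies $|\mathcal B_f(h_1,h_2)|\le C|h_1||h_2|$. We claim that

$$|\mathcal B_f(\theta,\theta)-\mu_f|=o_L(\gamma).\tag{29}$$

By (28) we may replace $\theta$ by $\bar\pi$. The mean of $\mathcal B_f(\bar\pi,\bar\pi)$ is $\mu_f+o(\gamma)$. If $z'$ is an independent copy of $z$, the trace of its covariance matrix is

$$\mathbf E\big[f(z)f(z')\,x^Tx'\;\mathbf{Cov}\{(x^T\bar\pi)^2,(x'^T\bar\pi)^2\,|\,z,z'\}\big].$$

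The inner covariance is at most $2(x^T\Sigma x')^2/n^2+C|x|^2|x'|^2/n^3$ in absolute value. The trace is thus $O(d^{3/2}/n^2+d^{5/2}/n^3)=o(\gamma^2)$, and interpolation gives (29).

Take $\phi$ in (22) to be a constant unit vector. By (14), (23), (28) and (29), we obtain $|\mathbf E\theta-\mu|=o(\gamma)+O(\zeta)$. Since $\gamma^{3/2}n^{-1/2}=\gamma\omega$, Lemma 6.5(ii) then gives

$$\mathbf Ef\tau a\approx\mathbf E(f\bar\tau x)^T\mathbf E\theta\approx\mu_f^T\mu .$$

Finally, take $\phi(\vartheta)=\mathcal B_f(\vartheta,\vartheta)$ in (22). By (18),

$$0\approx\mathbf E\{s\,x^T\mathcal B_f(\theta,\theta)\}+2\mathbf E\{s^2x^T\mathcal B_f(\theta,v)\}.\tag{30}$$

We have $\mathbf E\theta^T\mathcal B_f(\theta,\theta)=\mathbf Efa^3$. By (14), (23), (28), and (29) applied to both $f$ and $q_2$, the first expectation in (30) is $\approx-\mathbf Efa^3+\mu^T\mu_f$.

In the second expectation, $x^T\mathcal B_f(\theta,v)=O_L(\gamma^{3/2})$ and $s^2=q_0^2+2q_0q_1a+O_L(\gamma)$. The term $q_0^2$ contributes

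$$\mathbf E\{f(z')(x'^T\theta)\,x'^TQ\,\mathbf E(q_0^2xx^T)\,x'\}\approx\mathbf Ef\tau a\approx\mu^T\mu_f .$$

By (28), the term $2q_0q_1a$ contributes

$$2(n-1)n^{-3}\,\mathbf E\{q_0q_1f(z')(x^Tx')^2x^T\Sigma x'\}+o(\gamma^2)=o(\gamma^2).$$

Thus (30) gives $\mathbf Efa^3\approx3\mu^T\mu_f$. □

PROOF OF LEMMA 6.6. By Section 5.1, $x$ is the image of $(1,N_1,N_2,G)$ under a linear map that is bounded and has bounded inverse.

*Curvature.* We use an argument of Sur, Chen and Candès (2019). For $m\ge p$, the singular values of an $m\times p$ standard Gaussian matrix lie within $\sqrt p+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$ [Davidson and Szarek (2001)]. Apply this to the rows $(N_{j1},N_{j2},G_j)$, $j\in J$, both before and after projecting off the constant vector. Since $\limsup\gamma<1$, a union bound shows that, for a small fixed $\epsilon$, w.o.p.

$$\|\mathbf X\|^2\le Cn,\qquad \sum_{j\in J}x_jx_j^T\succeq cnI\quad\text{for all }J\text{ with }|J|\ge(1-\epsilon)n .$$

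Fix $R$ and take $K$ large. W.o.p., for every $|\vartheta|\le2R$, at least $(1-\epsilon)n$ indices satisfy $|x_j^T\vartheta|+|\eta_{p,j}|+|Y_j|\le K$. For these indices $-\psi_j'(x_j^T\vartheta)$ is bounded below by (G), and for the others it is nonnegative. The curvature bound in (S) therefore holds for every $R$, with $c$ depending on $R$.

*Existence.* Choose $R$ so that, for large $n$, $U$ has a zero of norm at most $R/2$ with probability at least $1/2$. Put

$$\Lambda=\max_{|\vartheta|\le R/2}\ell(\vartheta)-\max_{|\vartheta|=R}\ell(\vartheta).$$

Adding $z$ changes either maximum by at most $M$ and by at least $\int_0^{x^T\vartheta_*}\psi$, where $\vartheta_*$ is the previous maximizer. Both bounds are $O_L(1)$. Hence $\Lambda-\mathbf E\Lambda=O_L(\sqrt n)$ by (15).

By the curvature bound, $\Lambda\ge cnR^2/8$ with probability at least $1/3$. So $\mathbf E\Lambda\ge c'n$, and $\Lambda>0$ w.o.p. for all three sample sizes. The maximum of $\ell$ over $|\vartheta|\le R$ is then interior, which proves (S).

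*Variance.* Let $\liminf\gamma>0$ and split $\theta$ as in (11). Apply (22), which requires only (S), with $\phi(\vartheta)=(0,\vartheta_\perp)$. By (18) and $x_\parallel^Tv_\parallel=O_L(\omega)$,

$$\mathbf Es^2\tau=-\mathbf E(s\,x_\perp^T\theta_\perp)+o(1)\le C(\mathbf E|\theta_\perp|^2)^{1/2}+o(1).$$

We show that the left side is bounded away from zero. First, $1/\tau\le x^THx/|x|^4=O_p(1)$ and $|s|\ge|\psi(a)|/(1+M\tau)$. Second,

$$\mathbf E\psi(a)^2\ge\mathbf E\big[\sigma^2(g(\eta))\{g'(\eta_p+a)/\sigma^2(g(\eta_p+a))\}^2\big]\ge c,$$

because $\eta$ and $\eta_p+a$ are tight. As $\psi(a)=O_L(1)$, the Paley–Zygmund inequality gives $P(|\psi(a)|\ge c)\ge c$ for a smaller $c$, and hence $\mathbf Es^2\tau\ge c'$. Since $\theta$ is bounded, $P(|\theta_\perp|\ge c)\ge c$ for some $c>0$. By (18) this also holds for the full sample.

Write the matrix with rows $G_j^T$ as $\mathbf OS^{1/2}$, where $\mathbf O$ has orthonormal columns and $S$ is an independent Wishart matrix. Let $\mathcal G$ be generated by $\mathbf O$ and all $(x_{j\parallel},\psi_j)$. As a function of $(\vartheta_\parallel,S^{1/2}\vartheta_\perp)$, $\ell$ is $\mathcal G$-measurable, and so is its maximizer $(\theta_\parallel,h)$. Given $\mathcal G$, therefore,

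$$T_n=n|\theta_\parallel|^2+n\,h^TS^{-1}h\overset{d}{=}n|\theta_\parallel|^2+n|h|^2/\chi^2_{n-p+3}.$$

By the preceding paragraph, $|h|^2\ge cn$ with probability bounded away from zero. On this event the right side has slope bounded away from zero as a function of the chi-square variable on $(0,2n]$. That variable has density $O(n^{-1/2})$. Hence, on this event,

$$P(|T_n-m_n|\le\epsilon\sqrt n\,|\,\mathcal G)\le C\epsilon+o(1).$$

Taking $\epsilon$ small proves $V_n\ge cn$. □

PROOF OF COROLLARY 4.2. Both statistics have the form $F=\sum_j\varphi_j(x_j^T\theta)$. For the version with $\hat\Gamma$, take $\varphi(t)=t^2W(\eta_p+t)$. For $2\ell(\theta)$, take $\varphi(t)=2\int_0^t\psi-2t\psi(t)$ and use $\theta^TU(\theta)=0$.

In both cases $\varphi(0)=\varphi'(0)=0$, the derivatives of orders two to four have $O_L(1)$ bounds on $|t|\le1/2$, and $\|\mathbf E\varphi''(0)xx^T-2I\|=O(\zeta)$. All arguments lie in $|t|\le1/2$ w.o.p., and we set $F=0$ otherwise.

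By (18), (23) and Lemma 6.4,

$$\mathbf EF^+/n=\mathbf E\{\tfrac12\varphi''(0)(a^2+2q_0\tau a)+\tfrac16\varphi'''(0)a^3\}+O(\gamma^2)+o(\omega)=\mathbf E|\theta|^2+o(\omega),$$

because $\gamma^2=o(\omega)$. Thus the means of $F$ and $T_n$ for the full sample differ by $o(\sqrt d)$.

For the variance, Taylor's formula and (18) give

$$(F^+-F)-(T^+-T)=h^T\delta+O_\prec(\gamma),\qquad h=\sum_j\varphi_j'(x_j^T\theta)x_j-2n\theta .$$

Since $\varphi_j'(x_j^T\theta)=\varphi_j''(0)x_j^T\theta+O_L(\gamma)$, Lemma 6.1(i) gives $|h|\prec n\gamma$. As $h$ is independent of $z$, (18) gives $h^T\delta\prec\gamma$. By (15), $\mathbf{Var}(F-T_n)=O(n^\epsilon\gamma d)=o(d)$ for small $\epsilon$. Corollary 4.1 completes the proof. □

PROOF OF COROLLARY 4.3. Conditions (M1), (M2)(a) and (G) hold with $M=C+|\eta_p|$, and $h^*\le1/2$. It remains to show that $T_n=O_p(n)$.

Put $J_j=1-2Y_j$. The logistic likelihood satisfies

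$$\ell(\vartheta)\le-\sum_j(J_jx_j^T\vartheta)_++\sum_j(1+2|\eta_{p,j}|).$$

Since $\ell(0)=0$, it suffices to show that the first sum is at least $cn|\vartheta|$ for all $\vartheta$, with probability tending to one.

Let $\mathbf V$ and $\mathbf G$ have rows $J_j(1,N_{j1},N_{j2})$ and $J_jG_j^T$. Then $\mathbf G$ is standard Gaussian and independent of $\mathbf V$. For a constant $K$, put $\mathcal V=\{\upsilon\in[0,K]^n:|\upsilon|^2\le n\}$. It is enough to bound

$$\Psi=\min_{|t|^2+|h|^2=1}\ \max_{\upsilon\in\mathcal V}\ \upsilon^T(\mathbf Vt+\mathbf Gh)$$

from below by $cn$. Let $\Psi'$ be the same expression with $\upsilon^T\mathbf Gh$ replaced by $|h|\upsilon^T\mathbf z+|\upsilon|h^T\mathbf z'$, where $\mathbf z$ and $\mathbf z'$ are independent standard Gaussian vectors. Gordon's min–max comparison gives $P(\Psi<cn)\le2P(\Psi'\le cn)$ [Gordon (1988); see also Thrampoulidis, Oymak and Hassibi (2015)].

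Let $y_j$ be the positive part of the $j$th entry of $\mathbf Vt+|h|\mathbf z$, and let $\varphi=\|y_1\|_2$. The conditional means of $N_1$ and $N_2$ given $(\eta,Y)$ are affine in $\eta$, so Jensen's inequality gives $\varphi\ge|h|\sqrt{h^*}$. Averaging over $\mathbf z$ instead gives

$$\varphi^2\ge\mathbf E[\min\{g(\eta),1-g(\eta)\}\{(1,N_1,N_2)t\}^2]\ge c|t|^2 .$$

Since $\limsup\gamma<h^*$, there is $c_1>0$ with $\varphi-|h|\sqrt\gamma\ge3c_1$ on the unit sphere for large $n$.

Choose $\upsilon_j$ proportional to $\min(y_j,K')$, with $|\upsilon|^2=n$. For large $K'$ and then large $K$, the uniform law of large numbers over $(t,|h|)$ shows that, with probability tending to one, $\upsilon\in\mathcal V$ and $\upsilon^T(\mathbf Vt+|h|\mathbf z)\ge n(\varphi-c_1)$ for all $(t,h)$. Also $|\mathbf z'|\le\sqrt d+o_p(\sqrt n)$. Hence $\Psi'>c_1n$ with probability tending to one, and Theorem 4.2(ii) applies. □
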